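\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ldet}{ldet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\cond}{cond}
\newcommand{\e}{\mathbf{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fH}{f_{\mathrm{H}}}
\newcommand{\zH}{z_{\mathrm{H}}}
\newcommand{\fL}{f_{\mathrm{lift}}}
\newcommand{\zL}{z_{\mathrm{lift}}}
\newcommand{\fD}{f_{\mathrm{DDFact}}}
\newcommand{\fl}{f_{\mathrm{linx}}}
\newcommand{\fB}{f_{\mathrm{BQP}}}
\allowdisplaybreaks

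\title{Beyond Generalized Scaling for the\\ Constrained Maximum-Entropy Sampling Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized scaling and double scaling give some of the strongest tractable upper bounds for the constrained maximum-entropy sampling problem. We improve on these bounds in two steps. First, we introduce a scaled relaxation with one additional parameter, an exponent. It is concave in the selection variables and jointly convex in the exponent and the logarithm of the scaling vector. It dominates every mixture of the double-scaled linx bound, the scaled factorization bound and its complement, sometimes by an amount linear in $n$. Second, we strengthen this relaxation with quadratic cuts. For choosing $s\le n/2$ out of $n$ variables without side constraints, the resulting gap is at most $(n-s)\log\frac{n}{n-s}-\frac{s^2}{23n}+\log(n+1)$, and a randomized polynomial-time algorithm attains this guarantee up to any $\varepsilon>0$. For $s$ proportional to $n$, this improves the approximation ratio of Li and Xie by an exponential factor. We prove that no scaling or mixing of the BQP, linx and factorization bounds can certify such an improvement.

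\medskip
\noindent\textbf{Keywords:} maximum-entropy sampling, generalized scaling, convex relaxation, integrality gap, approximation algorithm
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $C$ be a symmetric positive-definite matrix indexed by $N:=\{1,\dots,n\}$, and let $s$ be an integer with $0<s<n$. Given linear side constraints $Ax\le b$, the \emph{constrained maximum-entropy sampling problem} is
\begin{equation}\tag{CMESP}\label{CMESP}
z:=\max\left\{\ldet C[S(x),S(x)] ~:~ \e^\T x=s,~x\in\{0,1\}^n,~Ax\le b\right\}.
\end{equation}
Here $S(x):=\{i:x_i=1\}$ and $\ldet:=\log\det$. We assume that the problem is feasible, and we call it MESP when it has no side constraints. Singular $C$ is discussed in Remark~\ref{rem:singular}.

MESP asks for the most informative $s$ components of a Gaussian vector with covariance matrix $C$ \cite{SW}. It is NP-hard \cite{KLQ}, and exact algorithms for it rest on upper bounds for $z$; see \cite{FL}. The principal convex-programming bounds are the NLP bound \cite{AFLW}, the BQP bound \cite{Ans18}, the linx bound \cite{Ans20}, and the factorization bound DDFact \cite{Nik,LX,CFL23}, which has an augmented variant \cite{Li}. Each of them has a \emph{complementary} version, obtained by applying it to $C^{-1}$, $n-s$ and $\e-x$, and adding $\ldet C$. A \emph{mixture} of bounds maximizes a convex combination of their objective functions \cite{CFLL}.

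Chen, Fampa and Lee \cite{CFL24} equipped the BQP, linx and factorization bounds with a scaling vector $\Upsilon=(\gamma_1,\dots,\gamma_n)^\T\in\R^n_{++}$, a technique that they named \emph{g-scaling}. They showed that the three scaled relaxations are valid and concave, and that the first two are convex in $\log\Upsilon$. Shen and K{\i}l{\i}n\c{c}-Karzan \cite{SKK} proved convexity for the third, and showed that g-scaling does not improve it for MESP. They also introduced the \emph{double-scaled} linx bound, which dominates the g-scaled linx bound as well as the average of the g-scaled factorization bound and its complement. Extensions of g-scaling to a more general sampling problem are in \cite{PAFL}.

These advances did not change the worst-case picture for MESP. Sharpening the analysis of Nikolov \cite{Nik}, Li and Xie \cite{LX} rounded the unscaled factorization bound with an additive loss of at most $\log\binom ns+s\log\frac sn$. With complementation and $\bar s:=\min\{s,n-s\}$, the loss is at most
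\[
\Delta_0(n,s):=\log\binom n{s}+\bar s\log\frac{\bar s}n .
\]
We know of no better guarantee in terms of $n$ and $s$. In this work, we extend the validity, concavity and convexity theorems to a strictly stronger family of bounds, and we use that family to get below $\Delta_0$.

\subsection{Organization and contributions.}

In \S\ref{sec:holder}, we define the \emph{H\"older bound}, whose parameters are $\Upsilon$ and an exponent $\alpha\in[0,1]$. We prove that it is valid, concave in $x$, and jointly convex in $(\alpha,\log\Upsilon)$. The exponents $1$ and $0$ give the g-scaled factorization bound and its complement, and the exponent $\frac12$ dominates the double-scaled linx bound. Other exponents can be exact on instances where every mixture of these three bounds has a gap linear in $n$.

In \S\ref{sec:lift}, we define the \emph{lifted bound}, which dominates all H\"older bounds. Its gap for MESP is at most
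\begin{equation}\label{eq:Delta}
\Delta(n,s):=(n-\bar s)\log\frac n{n-\bar s}-\frac{\bar s^2}{23n}+\log(n+1)
~\le~\Delta_0(n,s)-\frac{\bar s^2}{23n}+2\log(n+1).
\end{equation}
The inequality holds because $\binom ns(\frac sn)^s(1-\frac sn)^{n-s}\ge\frac1{n+1}$. For $s=n/2$, the ratio guaranteed for the determinant drops from $(\sqrt2)^n$ to $1.399^n$, up to polynomial factors.

In \S\ref{sec:worst}, we construct instances on which the BQP, linx and factorization bounds have a gap of at least $\Delta_0-O(\sqrt{\bar s}\log n)$, under all scalings, complementations and mixtures. So the gain in \eqref{eq:Delta} cannot be had by analyzing those bounds more carefully. In \S\ref{sec:alg}, we attain \eqref{eq:Delta} algorithmically. In \S\ref{sec:conc}, we list some limitations and open questions.

\subsection{Notation.}

We write $\e$ for the all-ones vector, $\rho:=s/n$, and $\cX:=\{x\in[0,1]^n:\e^\T x=s\}$. The operator $\Diag$ turns a vector into a diagonal matrix, $\diag$ returns the diagonal of a matrix, and $\circ$ is the entrywise product. Scalar functions and quotients act on vectors componentwise. The eigenvalues of a symmetric matrix $L$ are $\lambda_1(L)\ge\lambda_2(L)\ge\cdots$. We abbreviate $L[S,S]$ to $L[S]$, and we put $\bar S:=N\setminus S$ and $w^S:=\prod_{i\in S}w_i$. For $w\in\R^n_{++}$, we let
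\[
C_w:=\Diag(\sqrt w)\,C\Diag(\sqrt w).
\]
Throughout, $\beta:=1-\alpha$ and $0\log0:=0$.

\section{H\"older bound}\label{sec:holder}

We first recall the bounds to be improved. Given $\lambda_1\ge\dots\ge\lambda_n\ge0$ and $\lambda_0:=\infty$, exactly one $\iota\in\{0,\dots,s-1\}$ satisfies $\lambda_\iota>\frac1{s-\iota}\sum_{\ell>\iota}\lambda_\ell\ge\lambda_{\iota+1}$ \cite{Nik}. For a matrix $L$ with these eigenvalues, let $\Gamma_s(L):=\sum_{\ell\le\iota}\log\lambda_\ell+(s-\iota)\log\big(\frac1{s-\iota}\sum_{\ell>\iota}\lambda_\ell\big)$. The g-scaled factorization bound and the double-scaled linx bound maximize, over $\{x\in\cX:Ax\le b\}$, the functions
\begin{align*}
\fD(x;\Upsilon)&:=\Gamma_s\big(C^{1/2}\Diag(\Upsilon\circ x)C^{1/2}\big)-x^\T\log\Upsilon,\\
\fl(x;\Upsilon',\Upsilon'')&:=\tfrac12\ldet\big(C\Diag(\Upsilon'\circ x)C+\Diag(\Upsilon''\circ(\e-x))\big)\\
&\qquad-\tfrac12x^\T\log\Upsilon'-\tfrac12(\e-x)^\T\log\Upsilon''.
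\end{align*}
The g-scaled linx bound of \cite{CFL24} is the case $\Upsilon'=\e$, $\Upsilon''=\Upsilon^{-2}$.

For $\alpha\in[0,1]$ and $L\succ0$, we define
\begin{align}
\theta_\alpha(u)&:=-\alpha u\log u-\beta(1-u)\log(1-u),\qquad u\in[0,1],\nonumber\\
\Psi_\alpha(L)&:=\max_{\kappa\in\cX}~\sum_{\ell=1}^n\big(\kappa_\ell\log\lambda_\ell(L)+\theta_\alpha(\kappa_\ell)\big).\label{eq:Psi}
\end{align}
The maximizer $\kappa$ is unique, because $\theta_\alpha$ is strictly concave. If $L=Q\Diag(\lambda)Q^\T$ with $Q$ orthogonal, we call $K:=Q\Diag(\kappa)Q^\T$ the \emph{kernel} of $(\alpha,L)$. It satisfies $0\preceq K\preceq I$ and $\tr K=s$. For $0<\alpha<1$, the function $\theta_\alpha$ has infinite slope at $0$ and $1$. Hence the maximizer is the point of $\cX\cap(0,1)^n$ for which there is a $\tau\in\R$ with
\begin{equation}\label{eq:KKT}
\log\lambda_\ell+\tau=\alpha\log\kappa_\ell-\beta\log(1-\kappa_\ell)\qquad\text{for all }\ell.
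\end{equation}
For $c>0$ and $|S|=s$, the definition and eigenvalue interlacing give
\begin{equation}\label{eq:basic}
\Psi_\alpha(cL)=\Psi_\alpha(L)+s\log c,\qquad
\Psi_\alpha(L)\ge\sum_{\ell\le s}\log\lambda_\ell(L)\ge\ldet L[S].
\end{equation}

For $x\in(0,1)^n$, we now set
\begin{equation}\label{eq:fH}
\fH(x;\alpha,\Upsilon):=\Psi_\alpha(C_w)+\beta\sum_{i=1}^n\log(1-x_i)-x^\T\log\Upsilon,
\qquad w_i:=\frac{\gamma_i\,x_i^\alpha}{(1-x_i)^\beta}.
\end{equation}
At the remaining points $x\in\cX$, we define $\fH$ as the limit of its values at $(1-\epsilon)x+\epsilon\rho\e$ as $\epsilon\downarrow0$. By the concavity proved below, this limit exists and gives the upper-semicontinuous extension. The \emph{H\"older bound}, named after the inequality behind Lemma~\ref{lem:holder}, is
\[
\zH(\alpha,\Upsilon):=\max\{\fH(x;\alpha,\Upsilon)~:~x\in\cX,~Ax\le b\}.
\]

\begin{thm}\label{thm:H}
For $\alpha\in[0,1]$ and $\Upsilon,\Upsilon',\Upsilon''\in\R^n_{++}$, the following hold.
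\begin{itemize}
\item[\ref{thm:H}.i.] $z\le\zH(\alpha,\Upsilon)$.
\item[\ref{thm:H}.ii.] $\fH$ is concave in $x$ on $\cX$, and continuously differentiable in $(x,\Upsilon)$ on $(0,1)^n\times\R^n_{++}$.
\item[\ref{thm:H}.iii.] For each $x\in\cX$, $\fH(x;\alpha,\Upsilon)$ is jointly convex in $(\alpha,\log\Upsilon)$. Hence so is $\zH(\alpha,\Upsilon)$.
\item[\ref{thm:H}.iv.] On $\cX$, we have $\fH(\cdot\,;1,\Upsilon)=\fD(\cdot\,;\Upsilon)$, the function $\fH(\cdot\,;0,\Upsilon)$ is the complementary factorization objective with scaling vector $\Upsilon^{-1}$, and
\[
\fH\big(\cdot\,;\tfrac12,\sqrt{\Upsilon'/\Upsilon''}\big)\le\fl(\cdot\,;\Upsilon',\Upsilon'').
\]
Every mixture of these three earlier bounds, with any scalings, is dominated by a single H\"older bound.
\item[\ref{thm:H}.v.] For every $n$ divisible by $4$, there are an instance of MESP and an $\alpha^*$ such that $\zH(\alpha^*,\e)=z$, while every such mixture has value at least $z+n/400$.
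\end{itemize}
\end{thm}

\begin{remark}
For $\alpha\in\{0,1\}$, parts \emph{i} and \emph{ii} come from \cite{Nik,CFL24}, and convexity in $\log\Upsilon$ comes from \cite{SKK}. The comparison in \cite{SKK} between linx and the average of the two factorization bounds is the precursor of the convexity in $\alpha$. The main new point is concavity for $0<\alpha<1$, where $\fH$ is not given as a concave function of a matrix that is affine in $x$. Minimizing over a scaling vector inside a determinant relaxation also appears in \cite{NS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:H}]
We start with part \emph{ii}, because it justifies the definition on the boundary. In parts \emph{ii}--\emph{iv} it suffices to treat $x\in(0,1)^n$, as the inequalities involved pass to the limit.

\medskip\noindent\ref{thm:H}.ii:
The maximizer in \eqref{eq:Psi} is unique, so by Danskin's theorem the maximum is a $C^1$ symmetric function of $\lambda\in\R^n_{++}$. Such a function of the eigenvalues is $C^1$ in the matrix \cite{Lew}. This gives differentiability.

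For concavity, we may assume $0<\alpha<1$, because $\fH$ is continuous in $\alpha$. The plan is to dualize the constraint $\e^\T\kappa=s$, to bound the Hessian with respect to $\log w$, and to see that the curvature of $x\mapsto\log w$ cancels this bound.

\emph{Step 1.} Let $\varphi(\lambda):=\max_{0\le u\le1}\{u\log\lambda+\theta_\alpha(u)\}$. Its maximizer $\kappa(\lambda)\in(0,1)$ solves \eqref{eq:KKT} with $\tau=\beta-\alpha$. So $\kappa(\cdot)$ is smooth and strictly increasing, and $\varphi'(\lambda)=\kappa(\lambda)/\lambda$. Lagrangian duality gives $\Psi_\alpha(L)=\min_{c>0}\{\tr\varphi(cL)-s\log c\}$. A minimum of concave functions is concave, and $c$ can be absorbed into $\Upsilon$. It therefore suffices to prove the concavity of
\[
g(x):=G(y(x))+\beta\sum_i\log(1-x_i),
\]
where $G(y):=\tr\varphi(C_{\exp y})$ and $y(x):=\log\Upsilon+\alpha\log x-\beta\log(\e-x)$.

\emph{Step 2.} Fix $y$, and write $L:=C_{\exp y}=Q\Diag(\lambda)Q^\T$. For the rest of part \emph{ii}, let $\kappa_\ell:=\kappa(\lambda_\ell)$ and $k:=\diag(Q\Diag(\kappa)Q^\T)$. For $h\in\R^n$, let $\tilde h$ be the matrix $Q^\T\Diag(h)Q$. The matrix $C_{\exp(y+th)}$ has the same eigenvalues as $\Diag(\lambda)^{1/2}\exp(t\tilde h)\Diag(\lambda)^{1/2}$. Differentiating in $t$ with the Daleckii--Krein formula \cite[\S V.3]{Bha}, we get $\nabla G(y)=k$ and
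\[
h^\T\nabla^2G(y)h=\sum_{\ell,j}c_{\ell j}\tilde h_{\ell j}^2,\qquad
c_{\ell j}=\frac{\kappa_\ell+\kappa_j}2+\lambda_\ell\lambda_j\frac{\varphi'(\lambda_\ell)-\varphi'(\lambda_j)}{\lambda_\ell-\lambda_j}
=\frac{\kappa_\ell-\kappa_j}2\cdot\frac{\lambda_\ell+\lambda_j}{\lambda_\ell-\lambda_j}.
\]
For equal eigenvalues, $c_{\ell j}$ is the limit of this expression.

Let $m_{\ell j}:=(\kappa_\ell+\kappa_j)/2$. We claim that
\begin{equation}\label{eq:scalar}
c_{\ell j}\le\Big(\frac\alpha{m_{\ell j}}+\frac\beta{1-m_{\ell j}}\Big)^{-1}.
\end{equation}
By symmetry and continuity, we may assume $\lambda_\ell>\lambda_j$. Put $m:=m_{\ell j}$ and $d:=(\kappa_\ell-\kappa_j)/2>0$. Using \eqref{eq:KKT} and then the concavity of $\tanh$ on $[0,\infty)$,
\[
\frac{\lambda_\ell-\lambda_j}{\lambda_\ell+\lambda_j}
=\tanh\Big(\frac12\log\frac{\lambda_\ell}{\lambda_j}\Big)
=\tanh\Big(\alpha\artanh\frac dm+\beta\artanh\frac d{1-m}\Big)
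\ge\frac{\alpha d}m+\frac{\beta d}{1-m}.
\]
This is \eqref{eq:scalar}.

Suppose now that $h=\alpha p+\beta q$ with $p,q\in\R^n$. By \eqref{eq:scalar} and Cauchy--Schwarz, $c_{\ell j}\tilde h_{\ell j}^2\le\alpha m_{\ell j}\tilde p_{\ell j}^2+\beta(1-m_{\ell j})\tilde q_{\ell j}^2$. We have $\sum_{\ell,j}m_{\ell j}\tilde p_{\ell j}^2=\tr(\Diag(\kappa)\tilde p^2)=\sum_ik_ip_i^2$, and similarly for $q$. Thus
\begin{equation}\label{eq:hess}
h^\T\nabla^2G(y)h\le\alpha\sum_ik_ip_i^2+\beta\sum_i(1-k_i)q_i^2 .
\end{equation}

\emph{Step 3.} Take a direction $v$, and let $p:=v/x$ and $q:=v/(\e-x)$. The first two derivatives of $y(x+tv)$ at $t=0$ are $h=\alpha p+\beta q$ and $-\alpha\,p\circ p+\beta\,q\circ q$. Therefore
\[
v^\T\nabla^2g(x)v=h^\T\nabla^2G(y)h+\sum_ik_i(-\alpha p_i^2+\beta q_i^2)-\beta\sum_iq_i^2,
\]
which is nonpositive by \eqref{eq:hess}.

\medskip\noindent\ref{thm:H}.i:
Let $|S|=s$. For $x\in(0,1)^n$, \eqref{eq:basic} gives
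\[
\fH(x;\alpha,\Upsilon)\ge\ldet C[S]+\sum_{i\in S}\log\gamma_i-x^\T\log\Upsilon+\alpha\sum_{i\in S}\log x_i+\beta\sum_{i\notin S}\log(1-x_i).
\]
As $x$ tends to the indicator vector of $S$, the right-hand side tends to $\ldet C[S]$.

\medskip\noindent\ref{thm:H}.iii:
Let $\Lambda_j(w):=\sum_{\ell\le j}\log\lambda_\ell(C_w)$. With $V$ ranging over the $n\times j$ matrices with orthonormal columns, interlacing and the Cauchy--Binet formula give
\[
\Lambda_j(w)=\max_V\,\ldet\big(V^\T C^{1/2}\Diag(w)C^{1/2}V\big)=\max_V\,\log\sum_{|S|=j}w^S\det\big((C^{1/2}V)[S,\cdot]\big)^2.
\]
So $\Lambda_j$ is convex in $\log w$. In \eqref{eq:Psi}, we may restrict to $\kappa_1\ge\dots\ge\kappa_n\ge\kappa_{n+1}:=0$. For fixed $\kappa$ of this kind, the objective equals $\sum_j(\kappa_j-\kappa_{j+1})\Lambda_j(w)+\sum_\ell\theta_\alpha(\kappa_\ell)$, a convex function of $\log w$ plus an affine function of $\alpha$. Hence $\Psi_\alpha(C_w)$ is jointly convex in $(\alpha,\log w)$. For fixed $x$, both $\log w$ and the remaining terms of \eqref{eq:fH} are affine in $(\alpha,\log\Upsilon)$. Finally, $\zH$ is a pointwise maximum of these convex functions.

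\medskip\noindent\ref{thm:H}.iv:
For $\alpha=1$, the optimality conditions of \eqref{eq:Psi} are satisfied by
\begin{equation}\label{eq:kappa1}
\kappa_\ell=\min\{1,c\lambda_\ell\},\qquad c:=\frac{s-\iota}{\sum_{\ell>\iota}\lambda_\ell},
\end{equation}
and substitution gives $\Psi_1=\Gamma_s$. This proves the first identity. Replacing $\kappa$ by $\e-\kappa$ gives $\Psi_0(L)=\ldet L+\Gamma_{n-s}(L^{-1})$. Thus
\[
\fH(x;0,\Upsilon)=\ldet C+\Gamma_{n-s}\big((C^{-1})_{(\e-x)/\Upsilon}\big)-(\e-x)^\T\log\Upsilon^{-1},
\]
which is the second identity.

For linx, let $u:=(\Upsilon''\circ(\e-x))^{-1}$, $v:=\Upsilon'\circ x$, $\Upsilon:=\sqrt{\Upsilon'/\Upsilon''}$, and $B:=\Diag(\sqrt u)C\Diag(\sqrt v)$. Then
\[
\fl(x;\Upsilon',\Upsilon'')=\tfrac12\ldet(I+BB^\T)+\tfrac12\sum_i\log(1-x_i)-x^\T\log\Upsilon,
\]
and the vector $w$ of \eqref{eq:fH} for $\alpha=\frac12$ is $\sqrt{u\circ v}$. We expand in minors, pair $(S,T)$ with $(T,S)$, and use the arithmetic--geometric mean inequality:
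\[
\det(I+BB^\T)=\sum_{|S|=|T|}u^Sv^T\det(C[S,T])^2\ge\sum_{|S|=|T|}w^Sw^T\det(C[S,T])^2=\det(I+C_w^2).
\]
(Here $v^T$ and $w^T$ are products over the set $T$.) For $\alpha=\frac12$ we have $\varphi(\lambda)=\frac12\log(1+\lambda^2)$, so $\frac12\ldet(I+C_w^2)\ge\Psi_{1/2}(C_w)$, as required. The claim about mixtures now follows from part \emph{iii}, by averaging the parameters $(\alpha,\log\Upsilon)$ with the mixing weights.

\medskip\noindent\ref{thm:H}.v: See the Appendix.
\end{proof}

\begin{remark}\label{rem:singular}
Suppose that $C$ is only positive semidefinite, with rank at least $s$. Then \eqref{eq:fH} still makes sense, and it is the decreasing limit of its values for $C+\epsilon I$. So validity, concavity, joint convexity, and the comparisons with $\fD$ and $\fl$ remain true. The bounds of the later sections can be applied to $C+\epsilon I$, whose optimal value decreases to $z$ as $\epsilon\downarrow0$.
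\end{remark}

\section{Lifted bound}\label{sec:lift}

We use the matrix variable of the BQP bound \cite{Ans18}, with sign constraints added. Let $\bar x:=\e-x$, let $\bar X:=\e\e^\T-x\e^\T-\e x^\T+X$, and let
\[
\cP:=\big\{(x,X)~:~X-xx^\T\succeq0,~\diag(X)=x,~\e^\T x=s,~X\e=sx,~X\ge0,~\bar X\ge0\big\}.
\]
This set contains $(x,xx^\T)$ for every binary $x\in\cX$. We denote the average of these points by $p^0=(\rho\e,X^0)$. For $0\prec M\preceq I$, let
\[
h_M(x,X):=\sum_ix_i\log M_{ii}-\sum_{i\ne j}\frac{M_{ij}^2}{M_{ii}+M_{jj}}X_{ij},
\]
where sums over $i\ne j$ always run over ordered pairs. For $\alpha\in[0,1]$ and $w\in\R^n_{++}$, with $K$ the kernel of $(\alpha,C_w)$, we define the \emph{cut}
\[
q(x,X;\alpha,w):=\Psi_\alpha(C_w)-x^\T\log w+\alpha\,h_K(x,X)+\beta\,h_{I-K}(\bar x,\bar X).
\]
A term with coefficient zero is omitted. The other terms are well defined, because $K\succ0$ when $\alpha>0$ and $K\prec I$ when $\beta>0$. Each cut is affine in $(x,X)$. The \emph{lifted bound} is
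\[
\zL:=\max\{\fL(x,X):(x,X)\in\cP,~Ax\le b\},\qquad \fL(x,X):=\inf_{\alpha,w}q(x,X;\alpha,w).
\]

With side constraints, even feasibility is NP-hard to decide. So we measure the gap against
\[
\hat z:=\max\big\{\E\ldet C[S(x)]~:~x\text{ is a random binary point of }\cX,~A\,\E x\le b\big\}.
\]
This is the best bound that any concave extension of the objective can give over $\{x\in\cX:Ax\le b\}$. For MESP, $\hat z=z$.

\begin{thm}\label{thm:L}
The following hold.
\begin{itemize}
\item[\ref{thm:L}.i.] $z\le\zL$.
\item[\ref{thm:L}.ii.] $\fL$ is concave, and $\fL(x,X)\le\fH(x;\alpha,\Upsilon)$ on $\cP$ for all $\alpha$ and $\Upsilon$. In particular, $\zL\le\zH(\alpha,\Upsilon)$.
\item[\ref{thm:L}.iii.] $\zL\le\hat z+\Delta(n,s)$. In particular, $\zL\le z+\Delta(n,s)$ for MESP.
\end{itemize}
\end{thm}

\begin{remark}
The proof of part \emph{iii} samples an $s$-set with probability proportional to a product of weights, as in \cite{Nik,LX}. We make two changes. The weights are the odds $x_i/(1-x_i)$, a choice familiar from Bethe approximations (see \cite{SV}). They are then perturbed by correlated signs, which come from the hyperplane rounding of Goemans and Williamson \cite{GW}. If $X_{ij}$ is large on the pairs that carry the weight $K_{ij}^2$, then the cut lowers the bound. If it is small, then the signs on these pairs are negatively correlated, and this improves the sample.
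\end{remark}

Validity rests on two determinant inequalities. The first is a determinantal relative of Ando's inequality for geometric means \cite{And}. The second is Hadamard's inequality with a remainder term.

\begin{lem}\label{lem:holder}
If $K$ is the kernel of $(\alpha,L)$ and $|S|=s$, then
\[
\ldet L[S]\le\Psi_\alpha(L)+\alpha\ldet K[S]+\beta\ldet(I-K)[\bar S].
\]
\end{lem}

\begin{proof}
Let $0<\alpha<1$. Substituting \eqref{eq:KKT} into \eqref{eq:Psi} gives $\Psi_\alpha(L)=-s\tau-\beta\sum_\ell\log(1-\kappa_\ell)$. Hence
\[
\lambda^J=e^{\Psi_\alpha(L)}\,(\kappa^J)^\alpha\,\big((\e-\kappa)^{\bar J}\big)^\beta\qquad\text{whenever }|J|=s.
\]
As $Q$ is orthogonal, $p_J:=\det(Q[S,J])^2=\det(Q[\bar S,\bar J])^2$. By Cauchy--Binet, the three determinants in the statement are $\sum_Jp_J\lambda^J$, $\sum_Jp_J\kappa^J$ and $\sum_Jp_J(\e-\kappa)^{\bar J}$. So the claim is H\"older's inequality.

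For $\alpha=1$, drop the last term, which is nonpositive, and let $\alpha\uparrow1$; the unique maximizer $\kappa$ is continuous in $\alpha$. The case $\alpha=0$ is symmetric.
\end{proof}

\begin{lem}\label{lem:hadamard}
If $0\prec M\preceq I$, then $\ldet M\le\sum_i\log M_{ii}-\sum_{i\ne j}M_{ij}^2/(M_{ii}+M_{jj})$.
\end{lem}

\begin{proof}
Let $D:=\Diag(\diag M)$, $H:=M-D$ and $M_u:=D+uH$. Since $\tr(D^{-1}H)=0$, Taylor's formula gives
\[
\ldet D-\ldet M=\int_0^1(1-u)\tr(M_u^{-1}HM_u^{-1}H)\,du .
\]
We have $M_u\preceq B_u:=(1-u)D+uI$, and so $M_u^{-1}\succeq B_u^{-1}$. Replace the two factors $M_u^{-1}$ one at a time, and put $m_{ij}:=(M_{ii}+M_{jj})/2$. This gives
\[
\tr(M_u^{-1}HM_u^{-1}H)\ge\sum_{i\ne j}\frac{M_{ij}^2}{(B_u)_{ii}(B_u)_{jj}}\ge\sum_{i\ne j}\frac{M_{ij}^2}{(m_{ij}+u(1-m_{ij}))^2}.
\]
For $0<m\le1$, both $1-u$ and $(m+u(1-m))^{-2}$ are nonincreasing on $[0,1]$, and their integrals are $\frac12$ and $\frac1m$. By Chebyshev's integral inequality, the integral of their product is at least $\frac1{2m}$.
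\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}.i,ii]
Let $x\in\cX$ be binary, with support $S$. Apply Lemma~\ref{lem:holder} to $C_w$, and then Lemma~\ref{lem:hadamard} to $K[S]$ and $(I-K)[\bar S]$. This yields $\ldet C[S]\le q(x,xx^\T;\alpha,w)$, which proves part \emph{i}.

As an infimum of affine functions, $\fL$ is concave. In particular, $\fL(p^0)$ is finite, and so
\begin{equation}\label{eq:boundary}
\fL(p)\le\liminf_{\epsilon\downarrow0}\fL\big((1-\epsilon)p+\epsilon p^0\big)\qquad\text{for all }p\in\cP.
\end{equation}
Thus we may assume $x\in(0,1)^n$. Take $w$ from \eqref{eq:fH}, and let $k:=\diag K$. Since $X,\bar X\ge0$,
\[
q(x,X;\alpha,w)\le\fH(x;\alpha,\Upsilon)+\alpha\sum_ix_i\log\frac{k_i}{x_i}+\beta\sum_i(1-x_i)\log\frac{1-k_i}{1-x_i}.
\]
Both sums are nonpositive, because $\log u\le u-1$ and $\e^\T k=\e^\T x$.
\end{proof}

We next describe the rounding. Let $s\le n/2$, and let $(x,X)\in\cP$ with $x\in(0,1)^n$. Put $w:=x/(\e-x)$, let $K$ be the kernel of $(1,C_w)$, and let $k:=\diag K$. Define
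\[
d_i:=\max\{x_i,k_i,\rho\},\qquad R_{ii}:=1,\qquad R_{ij}:=\frac{2(X_{ij}-x_ix_j)}{(1-\rho)(d_i+d_j)}\quad(i\ne j).
\]
Because $\rho\le\frac12$, we have
\begin{equation}\label{eq:var}
u(1-u)\le(1-\rho)\max\{u,\rho\}\qquad\text{for }u\in[0,1].
\end{equation}
The Cauchy matrix $\big(1/(d_i+d_j)\big)_{ij}$ is positive semidefinite. So, by the Schur product theorem, using the formula for $R_{ij}$ also when $i=j$ gives a positive-semidefinite matrix. Its diagonal entries are at most $1$ by \eqref{eq:var}, and hence $R\succeq0$. Let $\sigma\in\{\pm1\}^n$ be the sign vector of a centered Gaussian vector with covariance matrix $R$. Then $\sigma$ and $-\sigma$ have the same law, and $\E\,\sigma_i\sigma_j=\frac2\pi\arcsin R_{ij}$ \cite{GW}. Finally, let
\[
t:=1/\sqrt5,\qquad\omega:=w\circ(\e+t\sigma),\qquad Z:=\sum_{|S|=s}\omega^S\det C[S],\qquad Z_0:=\sum_{|S|=s}\omega^S .
\]

\begin{lem}\label{lem:round}
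$\E\log(Z/Z_0)\ge q(x,X;1,w)-\Delta(n,s)$.
\end{lem}

\begin{proof}
We first estimate $Z_0$ and $Z$. We then compare the result with the cut, treating the off-diagonal and diagonal entries of $K$ separately. Let
\[
\mu:=-\tfrac12\log(1-t^2)=\tfrac12\log\tfrac54,\qquad\nu:=\tfrac2\pi\mu,\qquad\delta_i:=(K-K^2)_{ii}\ge0,\qquad\delta:=\sum_i\delta_i .
\]

\emph{Step 1: the denominator.} We have $Z_0\le\prod_i(1+\omega_i)=\prod_i\frac{1+tx_i\sigma_i}{1-x_i}$. Also, $\E\log(1+tx_i\sigma_i)=\frac12\log(1-t^2x_i^2)\le-x_i^2/10$. Hence
\begin{equation}\label{eq:Z0}
\E\log Z_0\le-\sum_i\log(1-x_i)-\tfrac1{10}\|x\|^2.
\end{equation}

\emph{Step 2: the numerator.} Fix $\sigma$. The number $Z$ is the coefficient of $y^s$ in $P(y):=\det(I+yC_\omega)$. Choose $y>0$ so that the numbers $y\lambda_\ell(C_\omega)/(1+y\lambda_\ell(C_\omega))$ sum to $s$. Then $y^sZ/P(y)$ is the probability of exactly $s$ successes in independent trials with these success probabilities. When the mean number of successes in independent trials is an integer, it is a most likely value \cite{Dar}. So $Z\ge y^{-s}P(y)/(n+1)$.

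Write $C_w=Q\Diag(\lambda)Q^\T$, $K=Q\Diag(\kappa)Q^\T$ and $U:=Q^\T\Diag(\sigma)Q$. The matrix $C_\omega$ has the same eigenvalues as $\Diag(\lambda)(I+tU)$, so
\[
P(y)=\sum_{J\subseteq N}y^{|J|}\lambda^J\det(I+tU[J]).
\]
Let the random set $J$ contain each $\ell$ with probability $\kappa_\ell$, independently of the other elements and of $\sigma$. Its expected size is $s$, and its entropy is $\sum_\ell(\theta_1(\kappa_\ell)+\theta_0(\kappa_\ell))$. Jensen's inequality gives
\begin{align*}
\log P(y)&\ge\E_J\log\frac{y^{|J|}\lambda^J\det(I+tU[J])}{\Pr(J)}\\
&=s\log y+\Psi_1(C_w)+\sum_\ell\theta_0(\kappa_\ell)+\E_J\ldet(I+tU[J]).
\end{align*}
Here $\sum_\ell\theta_0(\kappa_\ell)\ge\sum_\ell\kappa_\ell(1-\kappa_\ell)=\delta$.

The eigenvalues of $U[J]$ lie in $[-1,1]$, and $\frac12\log(1-t^2u)\ge-\mu u$ for $u\in[0,1]$. So the average of $\ldet(I+tU[J])$ over $\sigma$ and $-\sigma$ is at least $-\mu\tr(U[J]^2)$. Moreover,
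\[
\E_J\tr(U[J]^2)=\sum_{\ell,j}\kappa_\ell\kappa_jU_{\ell j}^2+\sum_\ell\kappa_\ell(1-\kappa_\ell)U_{\ell\ell}^2\le\sum_{i,j}K_{ij}^2\sigma_i\sigma_j+\delta .
\]
Taking the expectation over $\sigma$, we obtain
\begin{equation}\label{eq:Z}
\E\log Z\ge\Psi_1(C_w)+(1-\mu)\delta-\mu\|k\|^2-\nu\sum_{i\ne j}K_{ij}^2\arcsin R_{ij}-\log(n+1).
\end{equation}

Let $\mathcal G:=q(x,X;1,w)-\E\log(Z/Z_0)-\log(n+1)$. By \eqref{eq:Z0}, \eqref{eq:Z} and the choice of $w$,
\begin{equation}\label{eq:G}
\mathcal G\le\sum_i\theta_0(x_i)-\sum_ix_i\log\frac{x_i}{k_i}-\tfrac1{10}\|x\|^2+\mu\|k\|^2-(1-\mu)\delta-\sum_{i\ne j}K_{ij}^2T_{ij},
\end{equation}
where $T_{ij}:=X_{ij}/(k_i+k_j)-\nu\arcsin R_{ij}$.

\emph{Step 3: the off-diagonal terms.} Fix $i\neq j$, and write $R_{ij}=u-v$ with
\[
u:=\frac{2X_{ij}}{(1-\rho)(d_i+d_j)}\ge0,\qquad v:=\frac{2x_ix_j}{(1-\rho)(d_i+d_j)}\ge0.
\]
The quantity $\frac2\pi\arcsin(u-v)$ is at most $u-v$ if $u\ge v$, and at most $\frac2\pi(u-v)$ otherwise. In both cases it is at most $u-\frac2\pi v$. Since $4\mu<1$, we also have $\mu u\le X_{ij}/(k_i+k_j)$. Hence $T_{ij}\ge\nu v$. Put $g_i:=x_i/d_i\in(0,1]$. As $2d_id_j/(d_i+d_j)\ge\rho$, we get
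\[
T_{ij}\ge\frac{\nu\rho}{1-\rho}\,g_ig_j\ge\frac{\nu\rho}{1-\rho}(g_i+g_j-1).
\]
Now use $\sum_{j:j\ne i}K_{ij}^2=k_i(1-k_i)-\delta_i$ and \eqref{eq:var}:
\begin{align*}
\sum_{i\ne j}K_{ij}^2(g_i+g_j-1)&=\sum_i(2g_i-1)\big(k_i(1-k_i)-\delta_i\big)\\
&\ge\sum_ik_i(1-k_i)-2(1-\rho)\sum_i(d_i-x_i)-\delta .
\end{align*}
Let $r_i:=|k_i-x_i|+|x_i-\rho|$. The vectors $k$, $x$ and $\rho\e$ have the same sum. Therefore
\[
2\sum_i(d_i-x_i)\le2\sum_i\big((k_i-x_i)_++(\rho-x_i)_+\big)=\sum_ir_i,\qquad
\|k\|^2=n\rho^2+\|k-\rho\e\|^2\le n\rho^2+\|r\|^2 .
\]
In particular, $\sum_ik_i(1-k_i)\ge n\rho(1-\rho)-\|r\|^2$. With $\rho/(1-\rho)\le1$, we conclude that
\begin{equation}\label{eq:off}
\sum_{i\ne j}K_{ij}^2T_{ij}\ge\nu\Big(n\rho^2-\|r\|^2-\rho\sum_ir_i-\delta\Big).
\end{equation}

\emph{Step 4: the diagonal terms.} On $(0,1)$, the functions $-\theta_0(u)$ and $u\log u$ have second derivative at least $1$. Using the equal sums again,
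\[
\sum_i\theta_0(x_i)\le n\theta_0(\rho)-\tfrac12\|x-\rho\e\|^2,\qquad\sum_ix_i\log\frac{x_i}{k_i}\ge\tfrac12\|k-x\|^2,
\]
and $\|x\|^2=n\rho^2+\|x-\rho\e\|^2$. By Cauchy--Schwarz, $\frac12(k_i-x_i)^2+\frac35(x_i-\rho)^2\ge\frac3{11}r_i^2$. Inserting these estimates and \eqref{eq:off} into \eqref{eq:G} gives
\[
\mathcal G\le n\theta_0(\rho)-\big(\tfrac1{10}-\mu+\nu\big)n\rho^2-(1-\mu-\nu)\delta-\sum_i\Big(\big(\tfrac3{11}-\mu-\nu\big)r_i^2-\nu\rho r_i\Big).
\]
We have $\mu<0.1116$ and $0.0710<\nu<0.0711$. So $\frac1{10}-\mu+\nu>0.0594$, $1-\mu-\nu>0$, and $\frac3{11}-\mu-\nu>0.09$. Each term of the last sum is thus at least $-\nu^2\rho^2/0.36>-0.0141\rho^2$. Altogether,
\[
\mathcal G\le n\theta_0(\rho)-0.0453\,n\rho^2\le(n-s)\log\frac n{n-s}-\frac{s^2}{23n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}.iii]
Consider MESP first. The substitution
\[
(C,s,x,X,\alpha,w)\mapsto(C^{-1},n-s,\bar x,\bar X,\beta,w^{-1})
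\]
maps $\cP$ onto its counterpart for $n-s$. It replaces $K$ by $I-K$, and it subtracts $\ldet C$ from $z$ and from every cut. So we may assume $s\le n/2$. The ratio $Z/Z_0$ is an average of principal minors of order $s$, so it is at most $e^z$. By Lemma~\ref{lem:round}, $\fL(x,X)\le z+\Delta(n,s)$ when $x\in(0,1)^n$. By \eqref{eq:boundary}, the same holds on all of $\cP$.

For \ref{CMESP}, linear-programming duality provides a multiplier vector $y\ge0$ such that $\hat z-y^\T b$ is the MESP value of $C_v$, where $v:=\exp(-A^\T y)$. The cut for $C$ with parameters $(\alpha,v\circ w)$ equals the cut for $C_v$ with parameters $(\alpha,w)$, plus $y^\T Ax$. Applying the MESP case to $C_v$, we get $\fL(x,X)\le\hat z+\Delta(n,s)+y^\T(Ax-b)$ on $\cP$. The last term is nonpositive at feasible points.
\end{proof}

\section{Worst-case instances}\label{sec:worst}

The objective of the g-scaled BQP bound \cite{CFL24} is
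\[
\fB(x,X;\Upsilon):=\ldet\big((\Diag(\Upsilon)C\Diag(\Upsilon))\circ X+\Diag(\e-x)\big)-2x^\T\log\Upsilon,
\]
and for MESP its feasible set contains $\cP$. We show that the single point $p^0$ can be bad for all of the scaled bounds at once.

\begin{thm}\label{thm:W}
For $2\le s\le n/2$, there is an instance of MESP with $C\succ0$ on which the following are at least
\[
z+\Delta_0(n,s)-\sqrt{(4\log s+18)\log\tbinom ns}\,:
\]
\begin{itemize}
\item[\ref{thm:W}.i.] the values $\fH(\rho\e;\alpha,\Upsilon)$, for all $\alpha$ and $\Upsilon$;
\item[\ref{thm:W}.ii.] the values at $p^0$ of $\fB$ and of its complementary version, for all $\Upsilon$;
\item[\ref{thm:W}.iii.] all mixtures of g-scaled BQP, double-scaled linx and g-scaled factorization bounds, and of the complementary BQP and factorization bounds.
\end{itemize}
On this instance, $\zL$ lies below every such mixture by at least $s^2/(23n)-O(\sqrt s\log n)$.
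\end{thm}

\begin{proof}
We first find a matrix whose largest minor is not much greater than a typical one. Let $V\in\R^{n\times s}$ have independent standard Gaussian entries. For $|S|=s$, let $Y_S:=\log\big(\det(V[S,\cdot])^2\big)$, and let $\bar Y$ be the average of the $Y_S$. By Gram--Schmidt, $Y_S$ is distributed as a sum of independent variables $\log\chi_j^2$, $j=1,\dots,s$. In terms of Euler's gamma function, $\E(\chi_j^2)^p=2^p\,\Gamma(j/2+p)/\Gamma(j/2)$, and $(\log\Gamma)''(u)\le u^{-1}+u^{-2}$. So for $p>0$,
\[
\log\E\,e^{p(Y_S-\E Y_S)}\le\frac{p^2v}2,\qquad v:=\sum_{j=1}^s\Big(\frac2j+\frac4{j^2}\Big)<2\log s+9 .
\]
By Jensen's inequality, $\E(\max_SY_S-\bar Y)\le p^{-1}\log\binom ns+pv/2$. Optimizing $p$, we can fix a $V$ whose entries and maximal minors are all nonzero, and for which
\begin{equation}\label{eq:flat}
\max_SY_S-\bar Y<\sqrt{(4\log s+18)\log\tbinom ns}.
\end{equation}

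Let the columns of $W$ be an orthonormal basis of $\ker V^\T$. Any $n-1$ rows of $V$ have rank $s$, so this subspace lies in no coordinate hyperplane. We may therefore assume that $W_{i1}\ne0$ for all $i$. For $\xi>0$, let $M_j:=\Diag(\xi,\xi^{-1},1,\dots,1)$ have order $j$, and let
\[
C:=VM_sV^\T+\epsilon\,WM_{n-s}^{-1}W^\T\succ0 .
\]
For fixed $\xi$, we have $z\to\max_SY_S$ as $\epsilon\downarrow0$. By \eqref{eq:flat}, it suffices to find a $\xi$ for which the values in parts \emph{i} and \emph{ii} are at least $\bar Y+\Delta_0(n,s)$ for every $\epsilon>0$.

\medskip\noindent\ref{thm:W}.i:
Since $C\succeq VM_sV^\T$ and $\det M_s=1$, Cauchy--Binet and Jensen's inequality give
\begin{equation}\label{eq:top}
\sum_{\ell\le s}\log\lambda_\ell(C_\Upsilon)\ge\ldet\big(V^\T\Diag(\Upsilon)V\big)=\log\sum_{|S|=s}\Upsilon^Se^{Y_S}\ge\log\tbinom ns+\rho\,\e^\T\log\Upsilon+\bar Y .
\end{equation}
By \eqref{eq:basic}, $\fH(\rho\e;\alpha,\Upsilon)=\Psi_\alpha(C_\Upsilon)-\rho\,\e^\T\log\Upsilon-n\theta_\alpha(\rho)\ge\bar Y+\log\binom ns-n\theta_\alpha(\rho)$. The function $\theta_1-\theta_0$ is concave on $[0,\frac12]$ and vanishes at both ends. Hence $n\theta_\alpha(\rho)\le n\theta_1(\rho)=-s\log\rho$, as required.

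\medskip\noindent\ref{thm:W}.ii:
Both $X^0$ and $\bar X^0$ equal $cI$ plus a nonnegative multiple of $\e\e^\T$, where $c:=\frac{s(n-s)}{n(n-1)}$. Using $u+1-\rho\ge\rho u+1-\rho\ge u^\rho$ for $u>0$, we get
\[
\fB(p^0;\Upsilon)\ge\sum_i\big(\log(c\gamma_i^2C_{ii}+1-\rho)-2\rho\log\gamma_i\big)\ge\rho\sum_i\log(cC_{ii})\ge\rho\sum_i\log(c\,\xi V_{i1}^2).
\]
Next, $\det C=\epsilon^{n-s}\det(V^\T V)$ and $(C^{-1})_{ii}\ge\xi W_{i1}^2/\epsilon$. So the same estimate bounds the complementary objective from below by $\ldet(V^\T V)+(1-\rho)\sum_i\log(c\,\xi W_{i1}^2)$. Both lower bounds are independent of $\Upsilon$ and $\epsilon$, and both tend to infinity with $\xi$.

\medskip\noindent\ref{thm:W}.iii:
Evaluate the mixture at $p^0$, and use parts \emph{i} and \emph{ii} with Theorem~\ref{thm:H}.iv. The last assertion follows from Theorem~\ref{thm:L}.iii and \eqref{eq:Delta}.
\end{proof}

\begin{remark}
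By \eqref{eq:top} with $\Upsilon=\e$, the theorem covers every bound whose objective at $\rho\e$ is at least $\sum_{\ell\le s}\log(\rho\lambda_\ell(C))$. This includes the augmented factorization bound \cite{Li}. For a shift $\tau\in[0,\lambda_n(C)]$, that bound evaluates the formula for $\Gamma_s$ at a vector whose $s$ leading entries are $\rho(\lambda_\ell(C)-\tau)+\tau\ge\rho\lambda_\ell(C)$.
\end{remark}

\section{Algorithms}\label{sec:alg}

By Theorem~\ref{thm:H}, finding the best H\"older bound is a convex--concave saddle-point problem with $n+1$ parameters. Evaluating its objective takes one spectral decomposition and the solution of the separable problem \eqref{eq:Psi}.

For the lifted bound, we have no convexity result in $(\alpha,w)$, and we do not claim that $\zL$ itself can be computed efficiently. However, Lemma~\ref{lem:round} uses only one explicit cut at each point, and these cuts suffice for the guarantee. We work with real arithmetic, and we write $\cond(C):=\lambda_1(C)/\lambda_n(C)$.

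\begin{thm}\label{thm:A}
There is a randomized algorithm that, given an instance of MESP and $\varepsilon\in(0,1)$, returns a deterministic number $\bar z\ge z$ and an $s$-set $S$ with
\[
\E\ldet C[S]\ge\bar z-\Delta(n,s)-\varepsilon .
\]
The number of its steps is polynomial in $n$, $1/\varepsilon$ and $\log\cond(C)$. Each step is an elementary operation, a Gaussian sample, a spectral decomposition, or a Euclidean projection onto $\cP$, which is a semidefinite program.
\end{thm}

\begin{proof}
By complementation, we may assume $s\le n/2$. The diameter of $\cP$ is at most $D:=2n$. For $\eta\in(0,1)$, let $\cP_\eta:=(1-\eta)\cP+\eta p^0\subseteq\cP$.

We first bound the coefficients of the cuts. At a point of $\cP_\eta$, the entries of $w=x/(\e-x)$ lie in $[\eta/n,n/\eta]$. By \eqref{eq:kappa1} and $\kappa_1\ge1/n$, the kernel of $(1,C_w)$ satisfies
\[
1\ge k_i\ge\kappa_n\ge\frac1{n\cond(C_w)}\ge\frac{\eta^2}{n^3\cond(C)} .
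\]
Also, $K_{ij}^2/(k_i+k_j)\le\frac12$. So the gradient of the affine function $q(\cdot\,;1,w)$ has norm at most $G:=n\log(n^4\cond(C)/\eta^3)$. Choose $\eta$, with $1/\eta$ polynomially bounded, such that $\eta DG\le\varepsilon/2$. Let $T:=\lceil(2DG/\varepsilon)^2\rceil$.

We run online gradient ascent \cite{Zin} from $p_1:=p^0$. Given $p_j=(x,X)$, let $q_j:=q(\cdot\,;1,x/(\e-x))$, and let $p_{j+1}$ be the projection of $p_j+\tau\nabla q_j$ onto $\cP_\eta$, where $\tau:=D/(G\sqrt T)$. For every $p\in\cP_\eta$,
\[
\|p_{j+1}-p\|^2\le\|p_j-p\|^2-2\tau\big(q_j(p)-q_j(p_j)\big)+\tau^2G^2.
\]
Summing over $j$ gives $\frac1T\sum_jq_j(p)\le\max_jq_j(p_j)+\varepsilon/2$. Every point of $\cP$ is within distance $\eta D$ of $\cP_\eta$, and every cut is valid. Therefore
\[
z\le\max_{p\in\cP}\frac1T\sum_jq_j(p)\le\bar z:=\max_jq_j(p_j)+\varepsilon .
\]

At an iterate attaining the last maximum, sample $\omega$ as in \S\ref{sec:lift}. By Lemma~\ref{lem:round}, $\E\log(Z/Z_0)\ge\bar z-\Delta(n,s)-\varepsilon$. It remains to find an $S$ with $\det C[S]\ge Z/Z_0$, which we do by conditional expectations, as in \cite{Nik,LX}. For $i=1,\dots,n$, split the current sums $Z$ and $Z_0$ according to whether $i\in S$, and keep a nonempty branch whose ratio is at least the current one. Each restricted sum is a known factor times a coefficient of a characteristic polynomial: that of a Schur complement of $C_\omega$, or that of $\Diag(\omega)$, on the undecided indices. So each can be computed in polynomial time.
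\end{proof}

\section{Concluding remarks}\label{sec:conc}

The scaled factorization and linx bounds are dominated by three slices of one convex--concave family, and the other slices can be strictly better. By Theorem~\ref{thm:W}, even the whole family has essentially the worst-case gap of the unscaled factorization bound. The quadratic cuts reduce that gap by an amount linear in $n$ whenever $s/n$ stays away from $0$ and $1$.

We have not run computational experiments, and we do not claim that our bounds dominate the BQP, NLP or augmented factorization bounds on every instance. Those bounds can be mixed with ours over $\cP$. The guarantee \eqref{eq:Delta} improves on $\Delta_0$ only when $\bar s$ exceeds a constant multiple of $\sqrt{n\log n}$, and we have not tried to optimize the constant $\frac1{23}$. Two questions remain. Can $\zL$ be computed in polynomial time? Can a gain of larger order than $s^2/n$ be obtained when $s$ is much smaller than $n$?

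\appendix
\section*{Appendix}

The following small example proves Theorem~\ref{thm:H}.v. Let $n=4m$ and $s=2m$, and let $C$ be block diagonal with $m$ copies of
\[
\begin{pmatrix}9&4&4&1\\4&9&1&4\\4&1&9&4\\1&4&4&9\end{pmatrix},
\]
whose eigenvalues are $18,8,8,2$. Selecting the first and last index of each block shows that $z\ge m\log80$.

The permutations that preserve $C$ act transitively on $N$. Averaging over them and using concavity, we see that $\fH(\cdot\,;\alpha,\e)$ is maximized at $x=\e/2$. The function $\fH(\e/2;\alpha,\cdot)$ is convex in $\log\Upsilon$, and it is unchanged when $\Upsilon$ is multiplied by a positive scalar. So, by averaging again, it is minimized at $\Upsilon=\e$. Thus, for all $\alpha$ and $\Upsilon$,
\[
\fH(\e/2;\alpha,\Upsilon)\ge\fH(\e/2;\alpha,\e)=\zH(\alpha,\e)=\Psi_\alpha(C/2).
\]

Each block of $C/2$ has eigenvalues $(9,4,4,1)$. Assign to them $\kappa=(\frac9{10},\frac12,\frac12,\frac1{10})$. For every $\alpha$, the objective of \eqref{eq:Psi} is then $m\log80$. Condition \eqref{eq:KKT} holds exactly when $5^\alpha(9/5)^{1-\alpha}=4$, that is, for
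\[
\alpha^*:=\frac{\log(20/9)}{\log(25/9)}\approx0.78 .
\]
Hence $\zH(\alpha^*,\e)=m\log80=z$.

For the three exponents that correspond to the earlier bounds, the following feasible choices of $\kappa$ give lower bounds on $\Psi_\alpha(C/2)/m$:
\[
\begin{array}{c|c|c}
\alpha&\kappa&\text{objective per block}\\\hline
1&(1,\ 4/9,\ 4/9,\ 1/9)&\log81>4.3944\\
1/2&(0.85,\ 0.54,\ 0.54,\ 0.07)&>4.3929\\
0&(9/11,\ 13/22,\ 13/22,\ 0)&\log88>4.4773
\end{array}
\]
Since $\log80<4.3821$, each of these exceeds $\log 80$ by more than $0.01$. By Theorem~\ref{thm:H}.iv, every mixture of the three earlier objectives, with any scalings, is therefore at least $z+m/100=z+n/400$ at $x=\e/2$. \qed

\end{document}
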